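# Lifting generic maps of surfaces to embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov asked whether every generic map $f\colon N\to M$ of orientable surfaces lifts to an embedding in $M\times\mathbb R^2$, and gave a torsion obstruction in degrees below $7$. For closed surfaces we prove that the question is equivalent to its special case for unbranched coverings, and also to its special case in any one degree. We construct lifts whenever $M$ has genus at most $1$, or some regular fibre has at most five points, or some regular fibre has $k$ points and $M$ has genus at least $2k^2$. We deduce that the torsion obstruction vanishes for surfaces in every degree.

## 1. Introduction

Throughout, $M$ and $N$ are closed oriented surfaces, and $M$ is connected of genus $g$. A smooth map $f\colon N\to M$ is *generic* if it is stable, so that its singularities are folds and cusps in general position. A *lift* of $f$ is a smooth map $F\colon N\to\mathbb C$ such that $(f,F)$ is an embedding. If a lift exists, $f$ is a *2-prem*. Melikhov [M15, Problem 1.1] asks whether every generic $f$ is a 2-prem.

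### Previous results

For connected $N$, Melikhov defined a group $\pi(f)$ with a monodromy homomorphism to $S_{|\deg f|}$. His main theorem says that, if $|\deg f|<7$, an element of finite order with nontrivial monodromy prevents $f$ from being a 2-prem. This is [M15, Theorem 1.3] in the form proved there as Corollary 2.10. Graff [Gr] has since shown that all homotopy braid groups are torsion-free, which removes the bound on the degree.

Lifts are known to exist for:

- generic maps to the plane [Ya], generic maps from $S^2$ (Yamamoto–Akhmetiev, see [M04]), and generic maps between tori (see [M15]);
- regular coverings of degree below $60$ [Pe] (see also Remark 6.2);
- branched or unbranched coverings when $g$ exceeds a non-explicit bound depending on the degree and the number of branch points (Funar–Pagotto [FP]).

Melikhov names 5-fold coverings, regular 60-fold coverings, and generic approximations of branched coverings as potential counterexamples.

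### New results

Call an embedded arc $\ell\subset M$ *admissible* if it is transverse to $f$ and its endpoints are regular values. A component of $f^{-1}(\ell)$ joining the two end fibres is a *through arc*. The *rank* $r(f)$ is the least number of through arcs over an admissible arc. For every regular value $b$,
$$|\deg f|\le r(f)\le |f^{-1}(b)|.$$
The rank of a covering is its number of sheets.

**Theorem A.** Let $f\colon N\to M$ be generic. If every connected covering of $M$ with at most $r(f)$ sheets is a 2-prem, then $f$ is a 2-prem.

**Theorem B.** A generic map $f\colon N\to M$ is a 2-prem in each of the following cases:

1. $g\le1$;
2. $r(f)\le5$;
3. $g\ge 2r(f)^2$.

Every covering whose monodromy group is isomorphic to a subgroup of $S_5$ is also a 2-prem.

There is no restriction on the number of folds or cusps, or on the genus of $N$. In particular, all 5-fold coverings are 2-prems. So are all regular 60-fold coverings, since a group of order $60$ is $A_5$ or solvable.

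**Theorem C.** Fix $M$ and an integer $d$. The following are equivalent:

1. every generic map to $M$ is a 2-prem;
2. every generic map of degree $d$ from a connected surface to $M$ is a 2-prem;
3. every finite covering of $M$ is a 2-prem.

**Theorem D.** For every generic map $f$ of closed connected oriented surfaces, every element of finite order in $\pi(f)$ has trivial monodromy.

Thus Melikhov's criterion, even as extended by Graff, never applies to surfaces. If a counterexample exists, there is one of every degree, and there is one that is a covering. I do not settle the remaining cases for coverings, and I make no claim about torsion in $\pi(f)$ with trivial monodromy.

## 2. Coverings and branched coverings

By Hansen's theorem (see [M15, Theorem 2.7]), a $d$-sheeted covering is a 2-prem if and only if its monodromy $\pi_1M\to S_d$ lifts to the braid group $B_d$.

Components of the domain can be treated separately, by sending them to disjoint discs in $\mathbb C$. If a covering $p$ has a lift $P$ and $f'$ has a lift $F'$, then $Pf'+\varepsilon F'$ is a lift of $pf'$ for small $\varepsilon>0$.

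**Lemma 2.1** (cf. [Pe]). Coverings with nilpotent monodromy group, and regular coverings with solvable group, are 2-prems.

*Proof.* Each component is a tower of cyclic coverings. The monodromy of a cyclic covering of an oriented surface factors through $\mathbb Z$, so it lifts to the braid group. ∎

A branched covering is *simple* if each fibre contains at most one critical point, with local model $w\mapsto w^2$. A connected branched covering is *primitive* if it is surjective on $\pi_1$. Gabai and Kazez [GK] proved that two primitive simple branched coverings of the same degree between the same closed oriented surfaces are equivalent under homeomorphisms of source and target.

Suppose the target has positive genus and the degree is $n\ge2$. The number of branch values is then positive and even. Hence, in suitable standard generators, the monodromy has this *normal form*:

- one handle generator maps to $(1\,2\cdots n)$;
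- all other handle generators map to $1$;
- every loop around a branch value maps to $(1\,2)$.

This model is primitive because it is branched and has monodromy group $S_n$.

**Lemma 2.2.** Let $g\ge1$. If all connected coverings of $M$ with at most $k$ sheets are 2-prems, then so is every $k$-sheeted simple branched covering of $M$.

*Proof.* Factor each component as a primitive simple branched covering followed by an unbranched covering. It suffices to lift the normal form. Over discs about the branch values, use alternately $w$ and $\bar w$ on the branched sheet, and distinct distant constants on the other sheets. The boundary braids are alternately $\sigma_1$ and $\sigma_1^{-1}$. Send the distinguished handle generator to any braid over the $n$-cycle, and the other handle generators to $1$. The surface relation holds in $B_n$, so the lift extends. ∎

## 3. Proof of Theorem A

We construct the lift one level of a Morse function at a time, as in the Yamamoto–Akhmetiev argument (see [M04] and [AM, §1.1]). The new step is to make every level run along an arc realizing $r(f)$. This arc is an embedded analogue of Melikhov's path without negative arcs [M15, Lemma 2.2].

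### 3.1. Patching levels

Let $\varphi$ be a Morse function on $M$ with values in $\mathbb R$ or $S^1$. Put $\psi=\varphi f$, $M_s=\varphi^{-1}(s)$ and $N_s=\psi^{-1}(s)$. Components of $M_s$ are *leaves*. Orient the levels using the orientations of the surfaces.

After a small perturbation, $\varphi$ is *adapted*, meaning:

- its critical points are regular values of $f$, and $\psi$ is Morse;
- the critical points of $\varphi$, together with the critical points of $\psi$ not lying over them, have pairwise distinct values.

The latter critical points are the fold points where the image of the fold is tangent to a leaf. Call $s$ *regular* if it is a regular value of both $\varphi$ and $\psi$. For such $s$ we have $\ker df\subset TN_s$. Thus any smooth extension of a lift of $f|N_s$ is a lift near $N_s$. An *isotopy* will mean a smooth path of lifts.

**Lemma 3.1.** Suppose that for each regular $s$ one isotopy class of lifts of $f|N_s$ is declared *standard*. Suppose also that every level has a neighbourhood with a lift that is standard on all nearby regular levels. Then $f$ is a 2-prem.

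*Proof.* By compactness it suffices to patch two local lifts $F^0,F^1$ along a regular level $N_s$. Extend an isotopy between their restrictions to a family $F^\lambda$ near $N_s$ with the given ends. All these maps are lifts on $\psi^{-1}[s-\delta,s+\delta]$ for some $\delta>0$. Use $x\mapsto F^{\lambda(\psi(x))}(x)$, where $\lambda$ changes from $0$ to $1$ inside this interval. The parameter depends only on $f(x)$, so the result is a lift. ∎

A lift of a union of level circles is *round* if it maps them diffeomorphically to the counterclockwise boundaries of disjoint round discs. Any two round lifts are isotopic. We will also use that parts of a level sent into disjoint discs can be isotoped independently, after rescaling.

If a component of a level is a circle, a point or a figure eight, then a neighbourhood of it embeds in $\mathbb C$ so that the nearby levels are round up to isotopy. For a figure eight, the neighbourhood is a pair of pants because $N$ is orientable. Embed it with the lobes side by side, and reflect if necessary.

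If $M=S^2$, take $\varphi$ with two critical points. Every component of every $N_s$ is then of one of these three types. Lemma 3.1, with round lifts as the standard ones, shows that $f$ is a 2-prem.

From now on let $g\ge1$ and $k=r(f)$.

### 3.2. Choosing the Morse function

Choose an admissible arc $\ell$ with $k$ through arcs. Perturb it off the cusps and double points of the set of critical values. There is then a rectangle $R=[-1,1]^2\subset M$, with coordinates $(x,y)$, such that:

- $\ell=[0,1]\times\{0\}$;
- the half $x\le0$ consists of regular values;
- over $R$, the map $f$ is the product of a map of 1-manifolds and the identity in $y$.

A component of $f^{-1}(\ell)$ meeting the fibre over $(0,0)$ is either a through arc or a *cap*, with both ends in that fibre.

A *spider* is a tree in $R$ with a centre $b$ in the half $x<0$ and with two or four legs. Each leg runs in that half to the line $x=0$, and then horizontally to $x=1$. The components of its preimage that meet $f^{-1}(b)$ are:

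- $k$ trees, each containing one point of $f^{-1}(b)$;
- one *pocket* for each cap, consisting of two points of $f^{-1}(b)$ joined by a copy of the cap over each leg.

A pocket does not reach the tips of the legs. It has a planar neighbourhood, by the product structure over $R$.

**Lemma 3.2.** There is an adapted $\varphi\colon M\to S^1$, all of whose critical points are saddles, with the following properties. Each saddle is the centre of a four-legged spider in its leaf. Each nonsingular leaf crosses the interior of a flow box whose leaf segments are two-legged spiders.

*Proof.* Since $g\ge1$, there is a circle-valued Morse function with only saddles and with distinct critical values. Choose finitely many disjoint discs: a standard neighbourhood of each saddle, and flow boxes whose interiors meet every nonsingular leaf and both loops of every singular leaf.

In disjoint horizontal strips of $R$, choose corresponding discs: thin neighbourhoods of four-legged spiders, and boxes foliated by nested U-shaped spiders. By the disc theorem, a diffeomorphism of $M$ carries the first family to the second, taking separatrices to legs and matching the foliations of the boxes. Transport the function by this diffeomorphism.

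All the legs are transverse to $f$. A small perturbation away from the boxes and spiders therefore makes the function adapted. It preserves the stated properties, since Morse functions with distinct critical values are stable. ∎

Fix this $\varphi$. Call the centres of these spiders *gates*. For a gate $b$ on a leaf, the pockets at $b$ are entire components of the preimage of the leaf. Remove them, leaving exactly $k$ points over $b$. Now cut the leaf at $b$ and the remaining preimage at these $k$ points. A nonsingular leaf becomes one interval, and a singular leaf becomes two.

**Lemma 3.3.** If one of these intervals is transverse to $f$, the cut preimage over it consists of $k$ through arcs and some circles.

*Proof.* The interval, slightly shortened, is admissible. It therefore has at least $k$ through arcs, and none comes from a pocket. These use all $k$ remaining points at each end. ∎

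Parametrize a cut nonsingular leaf in its positive direction by $t\in I=[0,1]$. We also write $t$ for $t\circ f$. The cut preimage contains at most one critical point of $\psi$. Applying Lemma 3.3 to nearby leaves shows that each of its components is one of the following *pieces*:

- **(a)** a circle, a point or a figure eight;
- **(b)** a through arc;
- **(c)** a through arc with a loop attached;
- **(d)** a *cross*, whose four legs end alternately over $t=0$ and $t=1$.

The alternation in (d) holds because both resolutions of the cross consist of through arcs.

### 3.3. The associated branched covering

For regular $s$, call a component $C$ of $N_s$ *null* if it has degree zero over its leaf, and *essential* otherwise. An essential component of degree $\pm n$ is a concatenation of $n$ through arcs. It factors canonically as
$$C\xrightarrow{\ q\ }\overline C\longrightarrow M_s,$$
where $\overline C$ is the connected $n$-fold covering of the leaf and $q$ has degree $\pm1$. The union $\overline N_s$ of the circles $\overline C$ is a $k$-fold covering of $M_s$.

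The monodromy of this covering is the matching of the $k$ points over a gate by through arcs. As $s$ varies, the matching changes only at a cross, where it changes by a transposition. At a singular leaf, Lemma 3.3 gives a matching over each loop, and hence an unbranched covering of a neighbourhood of the leaf.

The coverings $\overline N_s$ therefore assemble into a $k$-sheeted simple branched covering
$$f_0\colon N_0\to M,$$
with one branch value at the image of the centre of each cross. By the hypothesis of Theorem A and Lemma 2.2, it has a lift $F_0$.

Let $C$ be essential. Direct it so that it has positive degree over the leaf, and lift $q$ to a map $\tilde q\colon\mathbb R\to\mathbb R$ of universal covers. Call $u\colon C\to\mathbb R$ *ordering* if its pullback satisfies:

- $u(x)<u(y)$ whenever $x<y$ and $\tilde q(x)=\tilde q(y)$;
- $u'>0$ at the critical points of $\tilde q$.

After cutting at a gate, these are the same conditions on each through arc, with $t$ in place of $\tilde q$. Ordering functions form a convex set. It is nonempty: on a through arc take $u=h-t$, where $h$ is a diffeomorphism onto $I$ that equals $t$ near the ends.

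Declare a lift of $f|N_s$ *standard* if it is isotopic to one of the following form. On essential components it is
$$F_0q+\varepsilon u,\tag{1}$$
with $u$ ordering and $\varepsilon>0$ sufficiently small. On null components it is round and far from the image of (1). This specifies a single isotopy class.

### 3.4. The local lifts

We verify the hypothesis of Lemma 3.1 at a level $s_0$. Different leaves can be treated independently.

First consider a nonsingular leaf. Cut a thin band of leaves around it along a transversal of gates. This gives a rectangle $Q=I\times J$ with coordinates $(t,s)$. Send the neighbourhoods of the pockets, which here are circles, and of the pieces of type (a) to distant disjoint discs as in §3.1.

On each remaining piece we construct a lift that agrees with $F_0$ near the cut. These lifts then glue. Write $U$ for the component over $Q$ containing the piece.

**Types (b) and (c).** Let $\beta\colon Q\to\mathbb C$ be the corresponding sheet of $F_0$. Choose an embedding $e$ of $U$ in the unit disc. In case (c), arrange that the loop is counterclockwise and does not enclose the arc. This is possible because orientability forces the loop to join adjacent half-edges.

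Let $\chi\colon Q\to[0,1]$ vanish exactly on a thin neighbourhood of $\partial I\times J$ over which $U$ is a single regular sheet. For small $\varepsilon$, put
$$F=\beta f+\varepsilon(\chi f)e.$$
This is a lift on $U$, and it stays close to its own sheet of $F_0$.

On a nearby regular level, $e$ embeds an arc and possibly a circle that does not enclose it. By an isotopy in the disc, make $e$ real and increasing on the arc, and make the circle small, round and contained in the upper half-plane. The lift of the arc now has the form (1).

The centre of the lifted circle follows a path over a subinterval of $I$, avoiding the $k$ strands of $F_0$. The complements of these strands form a trivial bundle with connected fibre over that subinterval. We can therefore deform the path to a distant constant while avoiding the strands. If we first shrink the circle and all the terms $\varepsilon u$, this deformation gives an isotopy of lifts. The result has standard form.

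**Type (d).** Let $Z$ be the branched component of $N_0$ over $Q$. Near the cut, $U$ and $Z$ are identified two-sheeted coverings.

After shrinking $J$, there is a smooth family of embeddings $\Psi_t\colon\mathbb C\to\mathbb C$ whose images contain the values of $F_0|Z$ over $(t,s)$ and stay away from the other $k-2$ strands. To obtain it, take a small disc at the branch value and transport it along $I\times\{s_0\}$ by isotopy extension. Put $z=\Psi_t^{-1}F_0$ on $Z$.

Embed $U$ by a map $e$ as a standard neighbourhood of the cross $[-1,1]\cup[-i,i]$. Send the ends over $t=0$ to $\pm1$ and those over $t=1$ to $\pm i$. For $f(x)=(t,s)$, define
$$F(x)=\Psi_t\bigl(A(t,s)e(x)+B(t,s)\bigr),\qquad A\ne0.\tag{2}$$
This is a lift on $U$. Near the cut, the requirement $F=F_0$ determines $A$ and $B$, because an affine map of $\mathbb C$ is determined by the images of two points. Extend $A$ and $B$ over $Q$. We remain free to change the variation of $\arg A$ along $I$ by any multiple of $2\pi$.

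Fix $s\ne s_0$, and write $\Phi_t(\zeta)=\Psi_t(A(t,s)\zeta+B(t,s))$. The level in $U$ consists of two through arcs. For $j=1,2$, let $h_j$ be a diffeomorphism from the $j$th arc to $I$ that equals $t$ near the ends. Put $\gamma_j=eh_j^{-1}$ and $u=h_j-t$. The maps
$$\Phi_t\bigl(\gamma_j(t+\lambda u)\bigr),\qquad 0<\lambda\le1,$$
are lifts, and $\lambda=1$ gives (2). For small $\lambda$, linear interpolation gives an isotopy to
$$\Phi_t(\gamma_j(t))+\lambda\nu_j(t)u,\qquad \nu_j(t)=d\Phi_t(\gamma_j'(t))\ne0.$$
Indeed, for fixed $t$ both expressions have derivative close to $\nu_j(t)$ in the variable $\lambda u$. Now contract $\nu_j\colon I\to\mathbb C^*$ to $1$. Nothing changes near the cut, because $u=0$ there.

Consequently (2) is isotopic to the form (1), provided that the two-strand braid $(A\gamma_j+B)$ is isotopic relative to its ends to the braid given by $z$. Such a braid is determined by its ends and by the variation of the argument of the difference of its strands. Denote this variation by $w(s)$ for $z$, and by $v(s)$ for $(\gamma_1,\gamma_2)$. We need
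$$w(s)=v(s)+\operatorname{var}_I\arg A(\cdot,s).\tag{3}$$

The two sides agree modulo $2\pi$ and are continuous for $s\ne s_0$. At $s_0$, the function $w$ jumps by $\pm\pi$, because $dz$ is invertible at the branch point. The arcs $\gamma_j$ lie in opposite quadrants, so the one-sided limits of $v$ are $\pi/2$ and $-\pi/2$. Replacing $e$ by $\bar e$ interchanges these limits.

Choose $e$ so that the jumps of $v$ and $w$ agree. Then choose $A$ so that (3) holds for $s<s_0$. It also holds for $s>s_0$.

**A singular leaf.** Its preimage consists of circles, pockets, and a graph with $k$ vertices whose edges are through arcs. Treat the circles as before.

On a neighbourhood $U$ of the graph, $f$ lifts to a map $q\colon U\to N_0$ extending the maps $q$ on regular levels. Over a small disc about the saddle, $q$ is a diffeomorphism. Outside that disc, $U$ is a union of strips. Let $h$ be a coordinate increasing along the through arcs in these strips. Let $\chi\ge0$ vanish exactly on a slightly larger disc about the saddle. Then $F_0q+\varepsilon(\chi f)h$ is a lift on $U$, and has the form (1) on nearby levels.

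Finally, embed the neighbourhood of each pocket in its own distant disc. A nearby level meets this neighbourhood in two circles. They lie over disjoint arcs of $M_s$, at opposite corners of the saddle, so they can be isotoped independently. Each is embedded in the plane, and it remains only to correct its orientation if necessary.

Let $C$ be one of these circles, with $t$ a coordinate on the arc below it. Near the saddle, $t|C$ has a regular value $t_0$ with exactly two preimages. Choose a Morse function $h\colon C\to\mathbb R$ with just these two critical points. Then
$$h+i\lambda(t-t_0),\qquad -1\le\lambda\le1,$$
is a path of lifts joining two planar embeddings of opposite orientations. Hence either orientation can be obtained.

This verifies the hypothesis of Lemma 3.1 and proves Theorem A. ∎

## 4. Coverings over surfaces of large genus

Following Funar and Pagotto [FP], we use the stable classification of coverings. We need an effective version of the theorem of Dunfield and Thurston [DT, §6].

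For a finite group $G$, define
$$c(G)=\min\sum_i2\bigl([G_{i-1}:G_i]-1\bigr),$$
where the minimum is over subgroup chains $G=G_0>\dots>G_l=1$. If $G\le S_d$, the chain of pointwise stabilizers gives
$$c(G)\le d(d-1).\tag{4}$$

Let $\Sigma_n$ be the oriented surface of genus $n$ with one boundary component and a base point on the boundary. A *handle* is a subsurface homeomorphic to $\Sigma_1$. To *split off* a handle is to write $\Sigma_n$ as a based boundary connected sum of that handle and $\Sigma_{n-1}$.

**Lemma 4.1.** Let $\pi_1\Sigma_n$ act on the right on a set of $m$ points, and let $x$ be one of them.

1. If $n\ge m$, some nonseparating simple based loop fixes $x$.
2. If $n\ge2m-1$, one can split off a handle whose fundamental group fixes $x$.

*Proof.* Draw $\Sigma_n$ as a disc with bands whose feet follow the base point in the order
$$a_1^+,b_1^+,a_1^-,b_1^-,a_2^+,b_2^+,\dots.$$
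Let $a_i,b_i$ also denote the based loops traversing the bands from $+$ to $-$. Put $x_i=xb_1\cdots b_{i-1}$. By the pigeonhole principle, $x_i=x_{j+1}$ for some $1\le i\le j\le m$.

Join $b_l^-$ to $b_{l+1}^+$ by a chord for $i\le l<j$, and join $b_j^-$ to $b_i^+$. With the cores of the bands, these chords form a simple closed curve crossing the closed core curve of $a_i$ once. Join the base point to the latter curve, near $a_i^+$, by an arc following $v=b_1\cdots b_{i-1}$. This arc is embedded and otherwise misses both curves.

A regular neighbourhood of the union is a handle that splits off. Its group is generated by
$$va_iv^{-1}\quad\text{and}\quad vb_i\cdots b_jv^{-1}.\tag{5}$$
The second generator is a nonseparating simple based loop fixing $x$. This proves (1).

Every nonseparating simple based loop is $a_1^{\pm1}$ in some band system. If $n\ge2m-1$, we can therefore apply (1) successively in the complementary surfaces of genus $n,n-1,\dots,n-m+1$ to arrange that $a_i$ fixes $x_i$ for all $i\le m$. This is possible because $x_i$ depends only on the earlier handles. Both generators in (5) now fix $x$. ∎

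A *$G$-surface* is a connected oriented surface with a principal $G$-covering. A handle is *trivial* if the covering is trivial over it.

**Corollary 4.2.** Every $G$-surface $\Sigma_n$ with $n>c(G)$ contains a trivial handle.

*Proof.* For a subgroup $H$ of index $m$, apply Lemma 4.1(2) repeatedly to the action on its cosets. This splits off a surface of genus $n-(2m-2)$ with monodromy in $H$. Continue down a chain realizing $c(G)$. ∎

A closed $G$-surface determines a class in $H_2(G;\mathbb Z)$. Livingston [Li] proved that two closed $G$-surfaces with surjective monodromy and the same class become isomorphic after adding trivial handles. Here isomorphisms cover orientation-preserving homeomorphisms.

**Proposition 4.3.** Two closed $G$-surfaces of the same genus $g\ge2c(G)+2$, with surjective monodromy and the same class in $H_2(G)$, are isomorphic.

*Proof.* Put $h=c(G)+1$. Let $S$ be a closed $G$-surface of genus at least $2h+1$. For a trivial handle $T$, let $S/T$ be obtained by replacing $T$ with a disc. By Livingston's theorem and downward induction, it suffices to show that $S/T$ is independent of $T$ up to isomorphism.

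If $T$ and $T'$ are disjoint, both quotients are obtained by adding a trivial handle to $(S/T)/T'$. They are therefore isomorphic.

For the general case we use a connectivity argument in the style of Putman [Pu]. The mapping class group of $S$ is generated by the Lickorish twists, each of which involves one handle or two adjacent handles in the standard picture. Let $L_1,L_2\cong\Sigma_h$ be disjoint subsurfaces containing the first and last $h$ handles. Each generating twist is the identity on at least one of them.

For any orientation-preserving homeomorphism $\theta$, both $\theta L_1$ and $\theta L_2$ contain trivial handles. By the disjoint case, all trivial handles in either subsurface give the same quotient $Q(\theta)$. Replacing $\theta$ by $\theta\sigma^{\pm1}$, for a generating twist $\sigma$, leaves one of the two subsurfaces unchanged. Hence $Q$ is constant on the mapping class group. Every handle lies in some $\theta L_1$, which proves the claim. ∎

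**Proposition 4.4.** A covering of $M$ with monodromy group $G$ is a 2-prem if $g\ge2c(G)+2$.

*Proof.* Write $|G|=\prod p^{v_p}$. By transfer, the class of the covering in $H_2(G)$ is a sum of classes coming from Sylow subgroups $P_p$, one for each prime $p$. Represent each by a closed $P_p$-surface. Removing trivial handles preserves its class. By Corollary 4.2, we may therefore take its genus to be at most $c(P_p)\le2(p-1)v_p$.

The inequality $(a-1)+(b-1)\le ab-1$ gives
$$\sum_p2(p-1)v_p\le c(G).$$
Also, $G$ has a generating set of size at most $\sum v_p\le c(G)/2$.

Take the connected sum of the Sylow surfaces and of one torus with monodromy $(a,1)$ for each generator $a$. Its genus is at most $3c(G)/2$. Add trivial handles to reach genus $g$. By Proposition 4.3, the result is isomorphic to the given $G$-surface.

Each summand has nilpotent monodromy. By Lemma 2.1, its permutation representation lifts to the braid group. These lifts combine on the connected sum. ∎

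## 5. Monodromy in $S_5$

**Lemma 5.1.** Every homomorphism from the free group of rank two to $S_5$ sends some primitive element to an element of order at most two.

*Proof.* Identify $S_5$ with $PGL_2(\mathbb F_5)$. A nonscalar matrix has projective order $2,3,4,6,5$ according as $\tau=\operatorname{tr}^2/\det$ equals $0,1,2,3,4$. Let $a,b$ represent the images of a free basis. The words $ba^n$ and $ab^n$ are primitive, and any primitive element can play the role of $a$.

*Suppose $a$ has order $6$.* Its powers represent all nonzero elements of the field $\mathbb F_5[a]$ up to scalars. The linear form $z\mapsto\operatorname{tr}(bz)$ on this two-dimensional space has a nonzero kernel. Thus some $ba^n$ has trace zero.

*Suppose $a$ has order $4$.* We may take $a=\operatorname{diag}(2,1)$. Then $\operatorname{tr}(ba^n)=2^nb_{11}+b_{22}$ vanishes for some $n$, unless exactly one diagonal entry of $b$ is zero. In that case $\tau(ba^n)$ takes every nonzero value. Some $ba^n$ has order $6$, and the previous case applies.

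*Suppose $a$ has order $5$.* We may take $a$ to be $z\mapsto z+1$. Then $\operatorname{tr}(ba^n)=\operatorname{tr}b+nb_{21}$ vanishes for some $n$, unless $b$ is an affine map $z\mapsto\mu z+\nu$. If $\mu=1$, some $ba^n$ is trivial. If $\mu=-1$, use $b$. If $\mu=\pm2$, use $ab^2$.

It remains to exclude the possibility that all primitive elements have order $3$. Choose $a,b\in SL_2(\mathbb F_5)$. All four traces in
$$\operatorname{tr}(ab)+\operatorname{tr}(ab^{-1})=\operatorname{tr}a\operatorname{tr}b$$
would be $\pm1$, which is impossible modulo $5$. ∎

**Lemma 5.2.** If $g\ge2$, every homomorphism $\pi_1M\to S_5$ kills an essential simple closed curve.

*Proof.* In a handle, primitive elements are represented by nonseparating simple closed curves. Lemma 5.1 therefore gives such curves $\alpha_1,\alpha_2$ in two disjoint handles, with monodromy of order at most two. We may assume both have order two.

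Suppose both permutations are even. Join the handles to form a subsurface $\Sigma_2$, and cut it along $\alpha_1,\alpha_2$. This gives a disc with four holes, whose monodromies $t_1,\dots,t_4$ are involutions in $A_5$. View $A_5$ as the rotation group of the icosahedron. The elements $-t_i$ are reflections in the Coxeter group $H_3$, and their product has reflection length at most two.

Lewis and Reiner [LR, Corollary 1.4] proved that, in a finite real reflection group, a nonminimal reflection factorization can be changed by Hurwitz moves so that its first two factors agree. Hence some simple curve enclosing exactly two holes has trivial monodromy. In $M$ this curve is either homologically nontrivial or bounds a handle, so it is essential.

Otherwise, say $\alpha_1$ maps to a transposition. Cut along $\alpha_1$ and cap off. We obtain a five-sheeted simple branched covering of a surface $M'$ of genus $g-1$, with two branch values. By Riemann–Hurwitz, both branch points lie in one component.

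We find a disc containing the two branch values whose boundary has trivial monodromy. If the branched component is primitive, the normal form of §2 provides one. If it is not, it is a double branched covering of a connected double covering $\widehat M\to M'$. Choose an embedded arc in $M'$ that lifts to an arc joining the two branch values in $\widehat M$. This is possible because embedded arcs with given ends realize all mod $2$ homology classes of paths with those ends. The two local transpositions agree along this arc, so its regular neighbourhood is the required disc.

The boundary of this disc bounds a handle in $M$, and is therefore essential. ∎

**Proposition 5.3.** Let $G\le S_5$. Every composite homomorphism $\pi_1M\to G\to S_d$ lifts to $B_d$.

*Proof.* Use induction on $g$. For $g\le1$, apply Lemma 2.1. For $g\ge2$, pinch the curve given by Lemma 5.2. The homomorphism to $G$ factors through $\pi_1M'*\pi_1M''$ or $\pi_1M'*\mathbb Z$, where the surfaces have smaller genus. Lift on each free factor. ∎

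## 6. Proofs of Theorems B, C and D

### Proof of Theorem B

By Theorem A, it suffices to treat coverings with $d\le r(f)$ sheets. Case (1) follows from Lemma 2.1. Case (2) and the final assertion follow from Proposition 5.3. Case (3) follows from Proposition 4.4 and (4), since $2d(d-1)+2\le2d^2$. ∎

### Proof of Theorem C

Theorem A gives (3)⇒(1), and (1)⇒(2) is immediate. Assume (2), and let $p\colon N_1\to M$ be a connected covering with $n$ sheets. We may assume $n\ge3$.

Choose a disc $D\subset M$ and a small disc $\Delta$ inside the first sheet over $D$. Take a map $N_2\to M$ of degree $d-n$, with $N_2$ connected. Form $N_1\#N_2$ by attaching a connecting annulus $T$ along $\partial\Delta$, and map $T$ into $D$.

We make this tube cross itself. On two disjoint essential subannuli $T',T''\cong[-2,2]\times S^1$, prescribe the maps
$$(x,\theta)\mapsto(x,\sin\theta),\qquad (y,\eta)\mapsto(\sin\eta,y)$$
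in a coordinate chart in $D$. Perturb to a generic map, keeping it fixed on $N_1\setminus\Delta$, $T'$ and $T''$. The resulting map has degree $d$, so it has a lift $F$.

Over $D$, the other $n-1$ sheets of $N_1$ give disjoint sections of $D\times\mathbb C$. Straighten them to constants by a fibrewise diffeomorphism, and let $S$ be the plane minus these constants. Then $F$ gives a map $T\to S$. Let $w$ be its restriction to $\partial\Delta$. It suffices to show that $w$ is null-homotopic, since $F$ then extends over $\Delta$ to a lift of $p$.

The map
$$(\theta,\eta)\longmapsto\bigl(F|_{T'}(\sin\eta,\theta),\ F|_{T''}(\sin\theta,\eta)\bigr)\in S\times S$$
misses the diagonal, because its two arguments have the same image in $M$. Up to orientations of the circles, it is homotopic to $w\times w$.

Suppose $w$ is not null-homotopic. Give $S$ a complete hyperbolic metric without cusps, and replace $w$ by its closed geodesic. If two lifts of this geodesic crossed, their product $\mathbb R^2\to\mathbb H^2\times\mathbb H^2$ would meet the diagonal once, transversely. Its distance from the diagonal would tend to infinity. By invariance of the mod $2$ intersection number, no bounded homotopy could remove the intersection. This contradicts the preceding paragraph.

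Thus $w$ is a nonzero power of a simple closed curve enclosing at least one puncture. The sum of its winding numbers about the punctures is nonzero.

On the other hand, let $F_1,\dots,F_n$ be the values of $F$ on a fibre of $p$. The discriminant $\prod_{i<j}(F_i-F_j)^2$ is a nowhere-zero function on $M\setminus\operatorname{int}p(\Delta)$. Its winding number on the boundary is therefore zero. That winding number is twice the sum just considered, a contradiction. ∎

### Proof of Theorem D

We may assume $d=|\deg f|>0$. If $f$ is a 2-prem, its monodromy factors through the concordance group of $d$-strand string links [M15, Proposition 2.6], and hence through the homotopy braid group [M15, §2]. The latter is torsion-free [Gr]. This proves the assertion for 2-prems, and so for $g\le1$.

For $g\ge2$, take a connected cyclic covering $M'\to M$ of prime degree greater than both $d$ and $2r(f)^2$. Let $f'\colon N'\to M'$ be the pullback of $f$. The index of $f_*\pi_1N$ in $\pi_1M$ divides $d$, so $N'$ is connected. Lifting an arc that realizes $r(f)$ shows that $r(f')\le r(f)$. By Theorem B(3), $f'$ is a 2-prem.

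Elements of $\pi(f)$ are represented by loops in $M$, modulo based homotopies satisfying a condition on the pullback of $f$. Since $\pi_1M$ is torsion-free, a loop representing an element of finite order is null-homotopic in $M$. It therefore lifts to a loop in $M'$. The auxiliary base path and the homotopy exhibiting finite order lift as well.

The pullbacks of $f'$ along these lifts are the same as the original pullbacks of $f$. We obtain an element of finite order in $\pi(f')$ with the same monodromy. This monodromy is trivial because $f'$ is a 2-prem. ∎

**Remark 6.1.** Theorem D fails in dimension four. Consider the double covering $\mathbb{CP}^2\to S^4$ branched along the standard $\mathbb{RP}^2$, and perturb it near the branch locus to a generic map $f$. The complement of $\mathbb{RP}^2$ has fundamental group $\mathbb Z/2$. A meridian therefore gives an element of order two in $\pi(f)$ with nontrivial monodromy. So $\pi(f)$ can contain torsion when the target is simply connected, a possibility left open in [M15].

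**Remark 6.2.** The introduction of [M15] attributes to [Pe] the statement that both factors of a 2-prem composite of coverings are 2-prems. It deduces the case of all solvable monodromy groups. I have not used this statement, because it fails over general base spaces.

For example, take the space of four-point configurations in $\mathbb C$ divided into two unordered pairs. The tautological four-fold covering has a lift, and it factors through the double covering that chooses a pair. The braid $\sigma$ exchanging the pairs satisfies $2[\sigma]=4[A_{13}]$ in the first homology of the base, where $A_{13}$ is the usual pure braid generator. Every homomorphism to $B_2=\mathbb Z$ is thus even on $\sigma$, so the double covering has no lift.

For surfaces the statement is equivalent to the whole problem. Indeed, the pullback construction above shows that every finite covering is a factor of a 2-prem covering, and Theorem C then applies.
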